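\documentclass[aps,pra,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Op}{\operatorname{Op}}
\begin{document}

\title{Coherent Quantum Dynamics: Exact Bounds on Correlations and Fluctuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Expansions of operator products around the classical limit are a basic tool in the theory of coherent states. We derive such expansions with error bounds that hold at every order and in every irreducible representation of every compact semisimple Lie group. For expectation values of arbitrary operator products we obtain a convergent series whose remainder is enclosed between two versions of the first omitted term. For products of Toeplitz operators the remainder is bounded, as an operator, by the next term, which extends a recent theorem on complex projective spaces to all flag manifolds. The leading-order relation between energy fluctuations and classical motion becomes an exact inequality: in units of $\hbar^2$, the energy variance of any Hamiltonian lies between the squared mean and the mean square of the velocity. Both constants are optimal. We illustrate the results with the Lipkin-Meshkov-Glick and Dicke models and comment on coherent intertwiners.
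\end{abstract}
\maketitle

\section{Introduction}

Coherent states attach a classical phase space to a quantum system. Besides the oscillator and the spin, they exist for every irreducible representation of a compact Lie group \cite{Perelomov}. This class includes Bose condensates, Slater determinants, and multilevel atoms of any permutation symmetry. The corresponding phase spaces are the flag manifolds.

Schliemann \cite{Schliemann} expanded the expectation value of a product of two operators, within oscillator and SU(2) coherent states, in iterated commutators. He concluded that the energy variance is given by the squared classical velocity, up to terms of order $\hbar^2$ or $1/S^2$ for which no bound was provided. His series are instances of Berezin's star product \cite{Berezin}. This product has been studied on general flag manifolds \cite{CGR,Karabegov}, where it can be expressed through the inverse of the Shapovalov form \cite{AL}.

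Error estimates have mostly been developed for the companion expansion of products of Toeplitz operators \cite{BMS,CP}. The most precise result known to us is due to Aschieri, Ruba, and Solovej \cite{ARS}. For the symmetric representations of SU($d$), whose phase space is a complex projective space, they proved that the remainder is bounded by the next term of the series.

Here we obtain three results, each valid for all compact semisimple groups and all highest weights, with no limit taken. (i) Coherent expectation values of operator products have an explicit convergent expansion with a two-sided remainder bound at every order, Eqs.~(\ref{res1})--(\ref{res1c}). (ii) The product theorem of Ref.~\cite{ARS} holds on every flag manifold, Eqs.~(\ref{res2}) and (\ref{res2b}). (iii) The energy variance obeys the optimal two-sided bound (\ref{res3}), whose lower side is the leading term of Ref.~\cite{Schliemann}. Results (i) and (iii) also allow for oscillators.

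Section~\ref{sec:cs} fixes the notation and records the Casimir identity on which the derivations rest. The three results follow in section~\ref{sec:corr}. Sections~\ref{sec:lmg}--\ref{sec:int} return to the systems treated in Ref.~\cite{Schliemann}, and section~\ref{sec:sum} concludes. Two of the proofs are completed in the appendices.

\section{Coherent States}
\label{sec:cs}

\subsection{Compact Groups}

Let $G$ be a compact, connected, semisimple Lie group acting irreducibly on a Hilbert space $V$, with highest weight $\lambda\neq0$ and normalized highest-weight vector $|0\rangle$. The coherent states are $|g\rangle=g|0\rangle$. Conjugating all generators with $g$ turns any statement about $|0\rangle$ into one about $|g\rangle$. We therefore work with $|0\rangle$ and write
\begin{equation}
\langle A\rangle=\langle0|A|0\rangle\,,\qquad
(\Delta A)^2=\langle A^\dagger A\rangle-|\langle A\rangle|^2\,,\qquad
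P_0=|0\rangle\langle0|\,.
\end{equation}

Fix an invariant scalar product, and let $H_\zeta$ be the Cartan element with eigenvalue $(\mu,\zeta)$ on the weight $\mu$. The root vectors are taken orthonormal, with $E_{-\alpha}=E_\alpha^\dagger$ and $[E_\alpha,E_\alpha^\dagger]=H_\alpha$. We denote the simple roots by $\alpha_i$ and half the sum of the positive roots by $\rho$, and we put
\begin{equation}
\ell_\alpha=(\lambda,\alpha)\,,\qquad
\Phi=\{\alpha>0:\ \ell_\alpha>0\}\,.
\end{equation}
Sums over roots run over $\Phi$ unless stated otherwise. By the Poincar\'e-Birkhoff-Witt theorem, products of the $E_\alpha^\dagger$ with $\alpha\in\Phi$ generate $V$ from $|0\rangle$. Hence a vector annihilated by all $E_\alpha$, $\alpha\in\Phi$, is a multiple of $|0\rangle$.

Let $L$ be the stabilizer of the ray of $|0\rangle$, so that the phase space is $G/L$. Its complexified Lie algebra $\mathfrak l$ is spanned by the Cartan elements and the root vectors with $\ell_\alpha=0$. Given a hermitian orthonormal basis $X_a$ of $\mathfrak l$, the operators
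\begin{equation}
Y_a=(X_a-\langle X_a\rangle)/\sqrt2
\end{equation}
annihilate $|0\rangle$.

\subsection{The Casimir Identity}

With $\rho_\Phi=\frac12\sum_\alpha\alpha$ we define
\begin{equation}
\Lambda=\lambda+\rho_\Phi\,,\qquad
\varepsilon_\alpha=(\Lambda,\alpha)\,,\qquad
N=(\Lambda,\lambda)-H_\Lambda\,.
\end{equation}
The simple reflections of $\mathfrak l$ permute $\Phi$, so $\Lambda$ is orthogonal to the roots of $\mathfrak l$. For a simple root $\alpha_i\in\Phi$ one has $(\rho_\Phi,\alpha_i)\geq(\rho,\alpha_i)>0$, because $\rho-\rho_\Phi$ is a nonnegative combination of other simple roots. Thus $\varepsilon_\alpha>0$ on $\Phi$, and
\begin{equation}
E_\alpha N=(N+\varepsilon_\alpha)E_\alpha\,,\qquad Y_aN=NY_a\,.
\label{shift}
\end{equation}
On $V$ the operator $N$ annihilates $|0\rangle$ and is at least $\delta=\min_{\alpha\in\Phi}\varepsilon_\alpha$ on the orthogonal complement.

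The quadratic Casimir operator is $C=\sum_aX_a^2+2H_{\rho_\Phi}+2\sum_\alpha E_\alpha^\dagger E_\alpha$, and its value on $V$ is $c_\lambda=(\lambda,\lambda+2\rho_\Phi)$. Inserting $\sum_a\langle X_a\rangle X_a=H_\lambda$ and $\sum_a\langle X_a\rangle^2=(\lambda,\lambda)$ gives
\begin{equation}
\sum_\alpha E_\alpha^\dagger E_\alpha+\sum_aY_a^2=N+M\,,\qquad
M=\tfrac12(C-c_\lambda)\,.
\label{cas}
\end{equation}
This is a rearrangement of the standard splitting of $C$ \cite{Kostant}. With the constants $\langle X_a\rangle$ held fixed it is valid in every representation of $G$, and on $V$ we have $M=0$.

\subsection{Spins and Oscillators}

For a dimensionless spin of length $S$, polarized along $z$, one has
\begin{equation}
E=S^+,\quad Y=S^z-S,\quad \ell=2S,\quad \varepsilon=2S+1,\quad N=(2S+1)(S-S^z)\,.
\end{equation}
Several spins correspond to a product of SU(2) factors.

Finitely many oscillators can be included. For each mode we append to $\Phi$ a label $\alpha$ with $E_\alpha=\sqrt\nu\,a$ and $\ell_\alpha=\varepsilon_\alpha=\nu$, where $\nu>0$ is a free scale, and we add $\nu a^\dagger a$ to $N$. Equations~(\ref{shift}) and (\ref{cas}) remain true, and the eigenspaces of $N$ remain finite-dimensional. Operators are then assumed to preserve the Schwartz space, as polynomials do.

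By the semiclassical limit we mean that $\lambda$ and the scales $\nu$ are multiplied by an integer $n\to\infty$. A semiclassical operator is a fixed polynomial in the generators divided by $n$. This limit serves only to discuss the size of our bounds.

\section{Correlations}
\label{sec:corr}

\subsection{General Correlation Functions}

We call the operators $E_\alpha$ ($\alpha\in\Phi$) and $Y_a$ letters, and give them the energies $\varepsilon(E_\alpha)=\varepsilon_\alpha$ and $\varepsilon(Y_a)=0$. Every letter $b$ annihilates $|0\rangle$, and Eq.~(\ref{cas}) reads $\sum_bb^\dagger b=N$. Together with Eq.~(\ref{shift}) this yields, for any function $F$,
\begin{equation}
F(N)=F(0)P_0+\sum_bb^\dagger\,\frac{F(N+\varepsilon(b))}{N+\varepsilon(b)}\,b\,.
\label{step}
\end{equation}
No denominator vanishes, since the range of $Y_a$ is orthogonal to $|0\rangle$.

To iterate this relation we associate with a word $w=(b_1,\dots,b_k)$ of length $|w|=k$ the objects
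\begin{equation}
b_w=b_k\cdots b_1\,,\qquad
A_w=[b_k,\cdots[b_1,A]\cdots]\,,\qquad
\kappa_w(x)=\prod_{j=1}^k\frac1{x+\varepsilon(b_j)+\dots+\varepsilon(b_k)}\,.
\end{equation}
Then $A_w|0\rangle=b_wA|0\rangle$. We set $\kappa_w=\kappa_w(\delta)$ if the last letter is one of the $Y_a$, and $\kappa_w=\kappa_w(0)$ otherwise. The empty word has $A_w=A$ and $\kappa_w=1$. The terms of our expansion and its remainder are
\begin{equation}
T_k(A,B)=\sum_{|w|=k}\kappa_w\,\langle A_w\rangle^*\langle B_w\rangle\,,\qquad
R_m(A,B)=\langle A^\dagger B\rangle-\sum_{k=0}^{m-1}T_k(A,B)\,.
\end{equation}
Words ending in a $Y_a$ do not contribute to $T_k$, because $A_w|0\rangle$ is then orthogonal to $|0\rangle$.

Appending a letter $b$ to $w$ turns $\kappa_w(x)$ into $\kappa_w(x+\varepsilon(b))/(x+\varepsilon(b))$. Hence Eq.~(\ref{step}) with $F(x)=\kappa_w(x)$ shows, by induction on $m$, that
\begin{equation}
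R_m(A,B)=\sum_{|w|=m}\langle A_w^\dagger\,\kappa_w(N)\,B_w\rangle\,.
\label{rem}
\end{equation}
Each $R_m$ is thus a nonnegative form, and $R_m=T_m+R_{m+1}\geq T_m$. Moreover $\kappa_w(x)$ decreases with $x$, so that $\kappa_w(N)\leq\kappa_w$ on the range of $b_w$. This proves our first result. For every operator $A$ and every $m\geq0$,
\begin{equation}
\sum_{|w|=m}\kappa_w\,|\langle A_w\rangle|^2\;\leq\;R_m(A,A)\;\leq\;
\sum_{|w|=m}\kappa_w\,\langle A_w^\dagger A_w\rangle\,.
\label{res1}
\end{equation}
The left-hand side is the first omitted term. The right-hand side is the same term with the square taken before the expectation value. Subtracting $T_m$ and applying the Cauchy-Schwarz inequality to $R_{m+1}$ gives, for two operators,
\begin{equation}
\Bigl|\langle A^\dagger B\rangle-\sum_{k=0}^mT_k(A,B)\Bigr|^2\leq W_m(A)\,W_m(B)\,,\qquad
W_m(A)=\sum_{|w|=m}\kappa_w(\Delta A_w)^2\,.
\label{res1b}
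\end{equation}
In appendix~\ref{app:conv} we show that $R_m\to0$. Therefore
\begin{equation}
\langle A^\dagger B\rangle=\sum_{k=0}^\infty T_k(A,B)
\label{res1c}
\end{equation}
in every representation, however small. No Shapovalov matrix has to be inverted.

The coefficients in $T_k$ are homogeneous of degree $-k$ in the $\varepsilon_\alpha$. For semiclassical $A$ the $A_w$ are semiclassical too, and their moments are bounded in $n$. Both sides of Eq.~(\ref{res1}) are then $O(n^{-m})$. The case $m=1$ gives $(\Delta A_w)^2=O(n^{-1})$, so the two sides differ by $W_m=O(n^{-m-1})$. The enclosure is thus asymptotically exact at every order.

For one spin, Eq.~(\ref{res1c}) is a convergent power series in $1/(2S+1)$,
\begin{equation}
(\Delta A)^2=\frac{|\langle[S^+,A]\rangle|^2}{2S+1}
+\frac{|\langle[S^+,A]\rangle|^2+\frac12|\langle[S^+,[S^+,A]]\rangle|^2}{(2S+1)^2}+\cdots\,.
\end{equation}
Summing over the insertions of the letter $Y$ leads back to the series of Ref.~\cite{Schliemann}.

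That series obeys a bound of the same kind, for any number of spins and oscillators. For a multi-index $p$, let $A^{(p)}$ arise from $A$ by $p_j$ commutations with $S_j^+$ (where $p_j\leq2S_j$) or with $a_j$. Let $k_p$ be the product of the factors $(2S_j-p_j)!/[p_j!(2S_j)!]$ for spins and $1/p_j!$ for oscillators. Then $k_p|\langle A^{(p)}\rangle|^2=|\langle p|A|0\rangle|^2$, where $|p\rangle$ has $p_j$ excitations in subsystem $j$. On a single spin with $q$ excitations, $p\leq q\leq2S$, the operator $k_p(S^-)^p(S^+)^p$ has the eigenvalue
\begin{equation}
\prod_{i=1}^p\frac{(q-p+i)(2S-q+i)}{i\,(2S-p+i)}\geq1\,,
\end{equation}
since each numerator exceeds its denominator by $(q-p)(2S-q)$. For an oscillator the eigenvalue is $\binom qp\geq1$. Every multi-index $q$ with $|q|\geq m$ dominates some $p$ with $|p|=m$, and we conclude that
\begin{equation}
\sum_{|p|\geq m}k_p\,|\langle A^{(p)}\rangle|^2\leq\sum_{|p|=m}k_p\,\langle A^{(p)\dagger}A^{(p)}\rangle\,.
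\end{equation}

Recursions based on the Casimir operator are familiar from the equation of Arnaudon, Buffenoir, Ragoucy, and Roche \cite{ABRR}. The additional step here is to treat the $Y_a$ as letters. This makes all denominators positive and monotonic in $N$, which is what produces the upper bound.

\subsection{Products of Toeplitz Operators}

We now expand the operator product itself, leaving oscillators aside. A smooth function $f$ on $G/L$, regarded as a function on $G$, defines the Toeplitz operator
\begin{equation}
\Op[f]=\dim V\int_Gdg\,f(g)\,|g\rangle\langle g|\,,
\end{equation}
where $dg$ is the normalized Haar measure. Every operator on $V$ has this form.

As in Ref.~\cite{ARS} we let the generators act on $L^2(G)$ by right derivatives, $(Xu)(g)=\partial_tu(ge^{tX})|_{t=0}$, extended complex-linearly. For a function $u$ we define the tensor
\begin{equation}
(\partial^ku)_{\beta_1\dots\beta_k}=E_{\beta_k}\cdots E_{\beta_1}u\,,\qquad\beta_j\in\Phi\,.
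\end{equation}
Let $t_a$ be the hermitian matrices given by $[X_a,E_\alpha]=\sum_\beta(t_a)_{\alpha\beta}E_\beta$. They commute with $\varepsilon=\operatorname{diag}(\varepsilon_\alpha)$. With a superscript marking the tensor index acted on, we introduce the matrices
\begin{equation}
K_j=\sum_{i=1}^j\varepsilon^{(i)}+\frac12\sum_a\Bigl(\sum_{i=1}^jt_a^{(i)}\Bigr)^2\geq j\delta\,.
\end{equation}
The $K_j$ commute with each other, because the second term is half the Casimir operator of $\mathfrak l$ on the first $j$ indices. The terms of the expansion and its remainder are
\begin{align}
\Gamma_k(f,h)&=(\partial^kh)^\dagger(K_1\cdots K_k)^{-1}\,\partial^kf\,,\qquad\Gamma_0(f,h)=f\bar h\,,\\
{\cal R}_m(f,h)&=\Op[f]\Op[h]^\dagger-\sum_{k=0}^{m-1}(-1)^k\Op[\Gamma_k(f,h)]\,.
\end{align}

Consider the subspace ${\cal K}\subset L^2(G)$ on which all $Y_a$, and hence $N$, vanish. By Eq.~(\ref{cas}), $M=\sum_\alpha E_\alpha^\dagger E_\alpha\geq0$ on ${\cal K}$. Its kernel there consists of the highest-weight vectors of weight $\lambda$. By the Peter-Weyl theorem these are the functions $u_\psi(g)=\sqrt{\dim V}\langle\psi|g\rangle$, $\psi\in V$. If $\Pi$ projects onto them, the definition of $\Op$ gives
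\begin{equation}
\langle\psi|\Op[f]|\phi\rangle=(u_\phi,fu_\psi)\,,\qquad
\langle\psi|\Op[f]\Op[h]^\dagger|\phi\rangle=(hu_\phi,\Pi fu_\psi)\,,
\label{toep}
\end{equation}
with the scalar product of $L^2(G)$ on the right.

Let $u\in{\cal K}$ satisfy $Mu=xu$ with $x>0$. Since $M$ is central, all components of $\partial^ku$ have the same eigenvalue $x$. Commuting $N$ and $Y_a$ through the root vectors shows that $\sum_aY_a^2-N$ acts on $\partial^ku$ as the matrix $K_k$. Thus Eq.~(\ref{cas}) becomes
\begin{equation}
\sum_\alpha E_\alpha^\dagger E_\alpha\,\partial^ku=(x-K_k)\,\partial^ku\,.
\label{ladder}
\end{equation}
For $k\geq1$ define the nonnegative quantities
\begin{equation}
\tau_k=\bigl(\partial^ku,(K_1\cdots K_k)^{-1}\partial^ku\bigr)\,,\qquad
r_k=\frac1x\bigl(\partial^ku,(K_1\cdots K_{k-1})^{-1}\partial^ku\bigr)\,.
\end{equation}
Then $r_1=\|u\|^2$. In $r_{k+1}$ no matrix acts on the last index, and summing over that index with Eq.~(\ref{ladder}) gives
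\begin{equation}
r_k+r_{k+1}=\tau_k\,.
\end{equation}

For $x=0$ we have $\partial u=0$ and set $r_k=\tau_k=0$. Different eigenspaces of $M$ stay orthogonal under $\partial^k$, so $\tau_k$ and $r_k$ extend additively to nonnegative quadratic forms on all smooth $u\in{\cal K}$. Now $r_1=\|(1-\Pi)u\|^2$, and with $\tau_0=\|u\|^2$ the recursion yields
\begin{equation}
\|\Pi u\|^2=\sum_{k=0}^{m-1}(-1)^k\tau_k+(-1)^mr_m\,,\qquad0\leq r_m\leq\tau_m\,.
\end{equation}
Finally take $u=fu_\psi$. Since $E_\alpha u_\psi=0$, we have $\partial^ku=(\partial^kf)u_\psi$ and $\tau_k=\langle\psi|\Op[\Gamma_k(f,f)]|\psi\rangle$. By Eq.~(\ref{toep}) we obtain our second result, the operator inequality
\begin{equation}
0\leq(-1)^m\,{\cal R}_m(f,f)\leq\Op[\Gamma_m(f,f)]
\label{res2}
\end{equation}
for all $m\geq1$. Polarization and the Cauchy-Schwarz inequality for $r_m$ give
\begin{equation}
|\langle\psi|{\cal R}_m(f,h)|\phi\rangle|^2\leq
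\langle\psi|\Op[\Gamma_m(f,f)]|\psi\rangle\,\langle\phi|\Op[\Gamma_m(h,h)]|\phi\rangle\,.
\label{res2b}
\end{equation}
Because $\Op$ is continuous on $L^1$, both bounds extend to functions with $m$ square-integrable derivatives. The slack in the upper bound (\ref{res2}) is the next remainder, which is $O(n^{-m-1})$ for fixed smooth $f$. The bound is therefore asymptotically exact.

For the $n$-th symmetric power of $\mathbb C^d$, with $(\alpha,\alpha)=2$, the $E_\alpha$ commute and $\partial^kf$ is a symmetric tensor. On such tensors $K_j=j(n+d-1+j)$. The $k$-th coefficient is then $(n+d-1)!/[k!(n+d+k-1)!]$, and we recover the product theorem of Ref.~\cite{ARS}. At the other extreme, if $L$ is a maximal torus, all $K_j$ are diagonal,
\begin{equation}
K_j=(\lambda+\rho,\gamma_j)+\tfrac12(\gamma_j,\gamma_j)\,,\qquad\gamma_j=\beta_1+\dots+\beta_j\,.
\end{equation}
The case $m=1$ of Eq.~(\ref{res2}) is an $L^2$ estimate of H\"ormander's type \cite{Hormander}. Alternating bounds of all orders for Gaussian variances go back to Houdr\'e and Kagan \cite{HK}.

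\subsection{Energy Fluctuations}

Let ${\cal H}$ be any Hamiltonian, with oscillators admitted again. The Heisenberg equations define the velocity operators
\begin{equation}
v_\alpha=\frac{\partial_tE_\alpha}{\sqrt{\ell_\alpha}}=\frac{i}{\hbar}\frac{[{\cal H},E_\alpha]}{\sqrt{\ell_\alpha}}\,.
\end{equation}
For $\psi=({\cal H}-\langle{\cal H}\rangle)|0\rangle$ we have $(\Delta{\cal H})^2=\|\psi\|^2$ and $\hbar v_\alpha|0\rangle=-iE_\alpha\psi/\sqrt{\ell_\alpha}$.

The vectors $E_\alpha^\dagger|0\rangle/\sqrt{\ell_\alpha}$ form an orthonormal basis of the tangent space to the coherent states. Hence $\hbar^2\sum_\alpha|\langle v_\alpha\rangle|^2$ is the squared norm of the tangential part of $\psi$, and it cannot exceed $\|\psi\|^2$. On the other hand $\hbar^2\sum_\alpha\langle v_\alpha^\dagger v_\alpha\rangle=\langle\psi|D|\psi\rangle$, where
\begin{equation}
D=\sum_\alpha\frac{E_\alpha^\dagger E_\alpha}{\ell_\alpha}\;\geq\;1-P_0\,.
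\label{gap}
\end{equation}
This inequality is proven in appendix~\ref{app:gap}. It is elementary for an oscillator or a spin. In general, however, the weights $1/\ell_\alpha$ vary from root to root, and $D$ is not a combination of Casimir operators. Since $P_0\psi=0$, we arrive at our third result,
\begin{equation}
\hbar^2\sum_\alpha|\langle v_\alpha\rangle|^2\;\leq\;(\Delta{\cal H})^2\;\leq\;\hbar^2\sum_\alpha\langle v_\alpha^\dagger v_\alpha\rangle\,.
\label{res3}
\end{equation}
Both constants are optimal for every $G$ and $\lambda$: for a simple root $\alpha_i\in\Phi$, the Hamiltonian $E_{\alpha_i}+E_{\alpha_i}^\dagger$ makes all three expressions equal.

For a spin the left-hand side is $\hbar^2\langle\partial_t\vec S\rangle^2/2S$, and for an oscillator it is $\hbar^2|\langle\partial_ta\rangle|^2$. These are the leading terms of Ref.~\cite{Schliemann}. The excess $\Omega$ of the energy variance over this classical part obeys
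\begin{equation}
0\leq\Omega\leq\hbar^2\sum_\alpha(\Delta v_\alpha)^2
\leq\sum_{\alpha,\beta}\frac{\|[E_\beta,[E_\alpha,{\cal H}]]\,|0\rangle\|^2}{\ell_\alpha\ell_\beta}\,,
\label{excess}
\end{equation}
where the last step is Eq.~(\ref{gap}) applied to $E_\alpha\psi$. Energy fluctuations not caused by classical motion are thus bounded by the fluctuations of the velocity.

In particular, the $O(1/S^2)$ estimate of Ref.~\cite{Schliemann} holds with an explicit constant whenever the double commutators stay bounded. Some such condition is needed. For $S\geq1$ the Hamiltonian $|S\rangle\langle-S|+|-S\rangle\langle S|$ has unit variance and zero mean velocity in the state $|S\rangle$. It saturates the upper bound (\ref{res3}).

The lower bound in Eq.~(\ref{res3}) is known from variational dynamics \cite{Lubich,MB}. We have not found the general upper bound in the literature. The pair is a quantum counterpart of the variance bounds of Cacoullos and Chernoff for Gaussian variables \cite{Cacoullos,Chernoff}. Equation~(\ref{gap}) can also be read as a fidelity bound quadratic in the generators, where that of Ref.~\cite{Somma} is linear.

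There is a direct consequence for the time evolution. If $\Psi(t)$ is the coherent state, including its phase, propagated by the Dirac-Frenkel variational principle, then its distance from the exact solution is at most $\int_0^tdt'\sqrt\Omega/\hbar$ \cite{Lubich,MB}. With Eq.~(\ref{excess}) evaluated along the trajectory,
\begin{equation}
\|\Psi(t)-e^{-i{\cal H}t/\hbar}\Psi(0)\|\leq\int_0^tdt'\Bigl[\sum_\alpha(\Delta v_\alpha)^2\Bigr]^{1/2}.
\end{equation}

\section{The Lipkin-Meshkov-Glick Model}
\label{sec:lmg}

The Hamiltonian of this model \cite{LMG} is quadratic in a single spin. The vector $\psi$ therefore contains at most two excitations, and on the doubly excited state $D=2-1/S$. For $S\geq1$ and all couplings it follows that
\begin{equation}
\Omega=\frac{\hbar^2(\Delta v)^2}{2-1/S}\,.
\end{equation}
This identifies the subleading term computed in Ref.~\cite{Schliemann} as a velocity variance.

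Our results also cover atoms with $d$ levels and any permutation symmetry. Consider the sector with a Young diagram of row lengths $h_1\geq\dots\geq h_d$. The root vectors are the collective transition operators $S_{ij}$, taken in the level basis adapted to the coherent state, and Eq.~(\ref{res3}) reads
\begin{equation}
\sum_{h_i>h_j}\frac{|\langle\partial_tS_{ij}\rangle|^2}{h_i-h_j}
\leq\frac{(\Delta{\cal H})^2}{\hbar^2}\leq
\sum_{h_i>h_j}\frac{\langle(\partial_tS_{ij})^\dagger\,\partial_tS_{ij}\rangle}{h_i-h_j}\,.
\end{equation}
A single row describes a condensate, and a single column a Slater determinant. The differences $h_i-h_j$ need not be large or comparable to each other.

\section{The Dicke Model}
\label{sec:dicke}

The Dicke model \cite{Dicke} couples a spin to an oscillator,
\begin{equation}
{\cal H}/\hbar=\omega a^\dagger a+\omega_0S^z+\frac{\xi}{\sqrt{2S}}S^x(a+a^\dagger)\,.
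\end{equation}
Take a product of coherent states with spin direction $\vec s$. The only non-tangential component of $\psi$ has one spin excitation and one boson. Its squared norm is $\hbar^2\xi^2(\Delta S^x)^2/2S$, and $D=2$ on it. Hence
\begin{equation}
\Omega=\frac{\hbar^2}2\sum_\alpha(\Delta v_\alpha)^2=\frac{\hbar^2\xi^2}4(1-s_x^2)\,,
\end{equation}
in agreement with the direct calculation in Ref.~\cite{Schliemann}. In both models the velocity bound in Eq.~(\ref{excess}) is within a factor of two of $\Omega$.

\section{Coherent Intertwiners}
\label{sec:int}

This example shows why a remainder estimate matters. A coherent intertwiner \cite{LS} is the normalized singlet projection of a product of spin coherent states. We assume the closure condition $\sum_aS_a\vec s_a=0$. If $P$ is the singlet projector, a rotationally invariant operator $Q$ has the expectation value $\langle PQ\rangle/\langle P\rangle$. In Ref.~\cite{Schliemann} this was approximated by $\langle Q\rangle$ plus a term linear in the $\langle[\vec S_a,Q]\rangle$, obtained by truncating the expansion of $\langle PQ\rangle$ after the first order.

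Take $Q=(\sum_a\vec S_a)^2$, whose exact expectation value is zero. By closure,
\begin{equation}
\langle Q\rangle=\sum_aS_a\,,\qquad
\langle[\vec S_a,Q]\rangle\propto\vec s_a\times\sum_{b\neq a}S_b\vec s_b=0\,.
\end{equation}
The omitted terms therefore add up to $-\sum_aS_a$. This is linear in the spin lengths, just like the retained correction for a generic quadratic $Q$, so that correction is incomplete. The projector $P$ is not a semiclassical operator, and counting powers of $1/S$ in the coefficients does not control the error. Equation~(\ref{res1b}) remains valid, and it displays the missing input as the factor $W_1(P)/\langle P\rangle^2$.

\section{Summary and Outlook}
\label{sec:sum}

We have given explicit expansions of operator products, both for coherent expectation values and for Toeplitz operators, with remainder bounds at every order. They hold for all compact semisimple groups and all highest weights, and they become exact in the semiclassical limit. We have also shown that the energy variance of an arbitrary Hamiltonian lies between the squared mean velocity and the mean squared velocity, with optimal constants.

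Two extensions are left open. Reference~\cite{ARS} also contains estimates for the Berezin transform, which we have not carried over to flag manifolds. For noncompact groups the two sums in Eq.~(\ref{cas}) enter with opposite signs, and our positivity arguments would have to be modified.

\appendix

\section{Convergence of the Expansion}
\label{app:conv}

By Eq.~(\ref{rem}), $R_m(A,B)=\langle A^\dagger Z_mB\rangle$ with $Z_m=\sum_{|w|=m}b_w^\dagger\kappa_w(N)b_w$. These operators commute with $N$ and satisfy $0\leq Z_{m+1}\leq Z_m\leq1$. They therefore converge strongly to an operator $Z\geq0$ with $Z|0\rangle=0$. Splitting off the first letter of each word gives $NZ_{m+1}=\sum_bb^\dagger Z_mb$. On each eigenspace of $N$ we may pass to the limit,
\begin{equation}
NZ=\sum_bb^\dagger Zb\,.
\end{equation}

Suppose $Z\neq0$. Let $x>0$ be the lowest eigenvalue of $N$ on whose eigenspace $Z$ does not vanish. Let $z>0$ be the largest eigenvalue of $Z$ on that eigenspace, with normalized eigenvector $\chi$. The $E_\alpha$ lower $N$, so $ZE_\alpha\chi=0$, while the $Y_a$ preserve the eigenspace. Thus
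\begin{equation}
xz=\sum_a\langle\chi|Y_aZY_a|\chi\rangle\leq z\sum_a\|Y_a\chi\|^2
=z\Bigl(x-\sum_\alpha\|E_\alpha\chi\|^2\Bigr)\,.
\end{equation}
All $E_\alpha$ must annihilate $\chi$. Then $\chi$ is a multiple of $|0\rangle$, which contradicts $x>0$. Hence $Z=0$.

\section{Proof of the Inequality $D\geq1-P_0$}
\label{app:gap}

The group and each oscillator contribute to $D$ on separate tensor factors, so it suffices to prove Eq.~(\ref{gap}) on each factor. For an oscillator $D=a^\dagger a$ and the claim is clear. We turn to $V$.

The element $H_\lambda$ is central in $\mathfrak l$. The $E_\alpha$ with a given value of $\ell_\alpha$ therefore form an orthonormal basis of an $\mathfrak l$-module, and $D$ commutes with $\mathfrak l$. The lowest eigenspace of $D$ in the complement of $|0\rangle$ consequently contains a normalized vector $\chi$ which is a highest-weight vector for $\mathfrak l$. Let $\mu$ be its weight, and put
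\begin{equation}
\beta=\lambda-\mu\,,\qquad\sigma=\tfrac12(\lambda+\mu)\,,\qquad
\alpha^\vee=2\alpha/(\alpha,\alpha)\,.
\end{equation}
We have to show that $\langle\chi|D|\chi\rangle\geq1$.

Suppose first that $(\sigma,\alpha_i)\leq0$ for some simple root $\alpha_i\in\Phi$. Then
\begin{equation}
\|E_{\alpha_i}\chi\|^2=\|E_{\alpha_i}^\dagger\chi\|^2-(\mu,\alpha_i)\geq(\lambda,\alpha_i)\,,
\end{equation}
and this root alone contributes at least $1$ to $\langle\chi|D|\chi\rangle$.

Otherwise, since $\lambda+\mu$ is integral and $\mu$ is dominant for $\mathfrak l$,
\begin{equation}
(\sigma,\alpha_i^\vee)\geq\tfrac12\quad(\alpha_i\in\Phi)\,,\qquad
(\sigma,\alpha_i^\vee)\geq0\quad(\alpha_i\notin\Phi)\,.
\label{dom}
\end{equation}
The positive root vectors of $\mathfrak l$ annihilate $\chi$, so evaluating $C$ on $\chi$ gives
\begin{equation}
c:=\sum_\alpha\|E_\alpha\chi\|^2
=\tfrac12\bigl[(\lambda,\lambda+2\rho)-(\mu,\mu+2\rho)\bigr]=(\beta,\sigma+\rho)\,.
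\end{equation}
Here $c>0$, because $\chi$ is not a multiple of $|0\rangle$. It suffices to prove that
\begin{equation}
\ell_\alpha\leq c\qquad\text{for all }\alpha\in\Phi\text{ with }E_\alpha\chi\neq0\,,
\label{claim}
\end{equation}
for then $\langle\chi|D|\chi\rangle\geq\sum_\alpha\|E_\alpha\chi\|^2/c=1$.

If $E_\alpha\chi\neq0$, then $\mu+\alpha$ is a weight of $V$, so $\beta-\alpha$ is a nonnegative combination of simple roots. We use only this property of $\alpha$. If $(\alpha,\alpha_i)>0$ for a simple root $\alpha_i\notin\Phi$, we replace $\alpha$ by its reflection $\alpha-(\alpha,\alpha_i^\vee)\alpha_i$. This preserves $\ell_\alpha$ and the stated property, and it lowers the height of $\alpha$. After finitely many steps we may assume $(\alpha,\alpha_i^\vee)\leq0$ for all simple $\alpha_i\notin\Phi$. For the other simple roots we have $(\alpha,\alpha_i^\vee)\leq3$, as in any root system.

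These inequalities, together with Eq.~(\ref{dom}) and $(\rho,\alpha_i^\vee)=1$, show that $\sigma+\rho-\alpha/2$ has a nonnegative scalar product with every simple root. Using $\lambda=\sigma+\beta/2$ we now write
\begin{equation}
c-\ell_\alpha=\Bigl(\beta-\alpha,\;\sigma+\rho-\frac\alpha2\Bigr)
+\frac{(\alpha,\alpha)}2\bigl[(\rho,\alpha^\vee)-1\bigr]\,.
\end{equation}
The first term is nonnegative by what was just shown. The second is nonnegative because $(\rho,\alpha^\vee)$ is a positive integer. This proves Eq.~(\ref{claim}), and with it Eq.~(\ref{gap}).

\begin{thebibliography}{99}
\bibitem{Perelomov} A.~M. Perelomov, Commun. Math. Phys. {\bf 26}, 222 (1972).
\bibitem{Schliemann} J. Schliemann, {\it Coherent Quantum Dynamics: What Fluctuations Can Tell}, Phys. Rev. A {\bf 92}, 022108 (2015).
\bibitem{Berezin} F.~A. Berezin, Commun. Math. Phys. {\bf 40}, 153 (1975).
\bibitem{CGR} M. Cahen, S. Gutt, and J. Rawnsley, Trans. Amer. Math. Soc. {\bf 337}, 73 (1993).
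\bibitem{Karabegov} A.~V. Karabegov, Trans. Amer. Math. Soc. {\bf 350}, 1467 (1998).
\bibitem{AL} A. Alekseev and A. Lachowska, Comment. Math. Helv. {\bf 80}, 795 (2005); arXiv:math/0308100.
\bibitem{BMS} M. Bordemann, E. Meinrenken, and M. Schlichenmaier, Commun. Math. Phys. {\bf 165}, 281 (1994).
\bibitem{CP} L. Charles and L. Polterovich, St. Petersburg Math. J. {\bf 29}, 177 (2018).
\bibitem{ARS} T. Aschieri, B. Ruba, and J.~P. Solovej, {\it Optimal Remainder Estimates in the Quantization of Complex Projective Spaces}, arXiv:2508.19968.
\bibitem{Kostant} B. Kostant, Ann. of Math. {\bf 74}, 329 (1961).
\bibitem{ABRR} D. Arnaudon, E. Buffenoir, E. Ragoucy, and Ph. Roche, Lett. Math. Phys. {\bf 44}, 201 (1998).
\bibitem{Hormander} L. H\"ormander, Acta Math. {\bf 113}, 89 (1965).
\bibitem{HK} C. Houdr\'e and A. Kagan, J. Theoret. Probab. {\bf 8}, 23 (1995).
\bibitem{Lubich} C. Lubich, {\it From Quantum to Classical Molecular Dynamics: Reduced Models and Numerical Analysis} (European Mathematical Society, Z\"urich, 2008).
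\bibitem{MB} R. Martinazzo and I. Burghardt, Phys. Rev. Lett. {\bf 124}, 150601 (2020); arXiv:1907.00841.
\bibitem{Cacoullos} T. Cacoullos, Ann. Probab. {\bf 10}, 799 (1982).
\bibitem{Chernoff} H. Chernoff, Ann. Probab. {\bf 9}, 533 (1981).
\bibitem{Somma} R.~D. Somma, J. Chiaverini, and D.~J. Berkeland, Phys. Rev. A {\bf 74}, 052302 (2006); arXiv:quant-ph/0606023.
\bibitem{LMG} H.~J. Lipkin, N. Meshkov, and A.~J. Glick, Nucl. Phys. {\bf 62}, 188 (1965).
\bibitem{Dicke} R.~H. Dicke, Phys. Rev. {\bf 93}, 99 (1954).
\bibitem{LS} E.~R. Livine and S. Speziale, Phys. Rev. D {\bf 76}, 084028 (2007).
\end{thebibliography}

\end{document}
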